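\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\allowdisplaybreaks

\begin{document}

\title[Anti-pre-Lie algebras and a pencil of representations]
{Anti-pre-Lie algebras, Novikov algebras and a pencil of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main results of Liu and Bai on anti-pre-Lie algebras. The product induced by a nondegenerate commutative 2-cocycle is shown to be anti-pre-Lie in three lines of calculation. The correspondence between Novikov algebras and admissible Novikov algebras is reduced to the fact that a quadratic polynomial with three zeros vanishes: the pre-Lie, Jacobi, anti-pre-Lie, admissible Novikov and right commutative identities express the vanishing of one such polynomial at $0$, $-1$, $2$, $\frac12$ and $\infty$. The same polynomial gives the tensor product theorem for anti-pre-Lie Poisson algebras.
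\end{abstract}

\subjclass[2010]{17A30, 17B10, 17B60, 17B63, 17D25}
\keywords{anti-pre-Lie algebra; commutative 2-cocycle; Novikov algebra; pencil of representations}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proofs on which the theory of anti-pre-Lie algebras of Liu and Bai (\cite{LB}) is built. That theory starts from the following bilinear forms.

\begin{defi}(\cite{DZ})
A symmetric bilinear form $\B$ on a Lie algebra $(\g,[-,-])$ is a \textbf{commutative 2-cocycle} when
\begin{equation}\label{eq:cocycle}
\B([x,y],z)+\B([y,z],x)+\B([z,x],y)=0,\quad\forall x,y,z\in\g.
\end{equation}
\end{defi}

A nondegenerate skew-symmetric solution of Eq.~\eqref{eq:cocycle} induces a pre-Lie algebra (\cite{Chu}). The two main results of \cite{LB} are the symmetric counterpart of this fact and a link with Novikov algebras (\cite{BN,GD}).
\begin{enumerate}
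\item[(I)] A nondegenerate commutative 2-cocycle induces a compatible anti-pre-Lie algebra (\cite[Theorem 2.19]{LB}).
\item[(II)] Put $x\circ y=x\star y+2y\star x$. Then $\star$ is Novikov if and only if $\circ$ is admissible Novikov, if and only if $\star$ is pre-Lie and $\circ$ is anti-pre-Lie (\cite[Propositions 3.3, 3.5 and 3.6]{LB}).
\end{enumerate}
That paper closes with a further theorem.
\begin{enumerate}
\item[(III)] Anti-pre-Lie Poisson algebras are closed under tensor products (\cite[Section 3.3]{LB}).
\end{enumerate}
We prove all three in full, and no proof below depends on an outside result.

The proof of (I) in \cite{LB} passes to the dual space, produces an invertible anti-$\mathcal O$-operator, shows that this operator is strong, and transports a product back to $\g$. We verify the axioms directly, with one line for each. The individual steps have known counterparts, which are credited in Remark~\ref{rmk:credit}. What is gained for (I) is the removal of the intermediate theory, and we do not claim a new idea there.

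For (II) the method is different. The proof in \cite{LB} substitutes one product into the identities of the other four times, and reduces expressions of up to sixteen monomials. The operadic treatment of Bai, Dotsenko, Liu and Wang (\cite{BDLW}) quotes these calculations. Lu and Hong (\cite{LH}) extend the correspondence to the products $x\star y+p\,y\star x$, following the approach of \cite{LB}. We never expand a monomial of degree three in terms of the other product. Instead we consider the operators
\[
\rho_t(x):y\longmapsto x\star y+t\,y\star x
\]
for all $t$ at once. Their failure to represent the commutator of $\star$ is a polynomial $C_t$ of degree at most two in $t$, and each class of algebras is described by zeros of $C_t$:
\[
\begin{array}{rlcrl}
\text{pre-Lie:}&-1,\ 0;&\quad&\text{Novikov:}&-1,\ 0,\ \infty;\\[2pt]
\text{anti-pre-Lie:}&-1,\ 2;&&\text{admissible Novikov:}&-1,\ 2,\ \frac12.
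\end{array}
\]
Each of the three conditions in (II) supplies three zeros, so each says that $C_t$ vanishes identically.

The operators $\rho_t$ are modelled on the classical modules of tensor densities (\cite{Fu}), and the fact that they are representations for a Novikov algebra underlies the correspondence in \cite{LH}. The closest precursor of our argument known to us is the operator identity for Novikov algebras which Burde, Dekimpe and Vercammen (\cite{BDV}) obtain by writing right multiplications as $L(x)-\operatorname{ad}(x)$. In our terms it relates the points $0$, $-1$ and $\infty$. We have not seen (II) deduced by counting zeros.

Section 2 contains the proof of (I). In Section 3 we prove (II), explain its relation to (I), and prove (III).

We work over a field $\F$ of characteristic different from $2$ and $3$, which includes the characteristic zero setting of \cite{LB}. In Section 2, characteristic $3$ is also allowed. Dimensions are arbitrary unless stated otherwise. The symbol $\cyc$ denotes summation over the cyclic permutations of $x,y,z$.

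\section{Anti-pre-Lie algebras from commutative 2-cocycles}

We compare the second anti-pre-Lie axiom with the Jacobi identity, and then prove (I).

\subsection{The axioms and the Jacobi identity}

For a bilinear operation $\circ$ on a vector space $A$, write $[x,y]=x\circ y-y\circ x$.

\begin{defi}(\cite{LB})
The pair $(A,\circ)$ is an \textbf{anti-pre-Lie algebra} when, for all $x,y,z\in A$,
\begin{gather}
x\circ(y\circ z)-y\circ(x\circ z)=[y,x]\circ z,\label{eq:A1}\\
\cyc\,[x,y]\circ z=0.\label{eq:A2}
\end{gather}
It is \textbf{compatible} with a given Lie bracket on $A$ when that bracket is the commutator of $\circ$.
\end{defi}

\begin{lem}\label{lem:cyc}
If Eq.~\eqref{eq:A1} holds, then
\begin{equation}\label{eq:cyc}
\cyc z\circ[x,y]=-\cyc\,[x,y]\circ z,
\end{equation}
and Eq.~\eqref{eq:A2} is equivalent to the Jacobi identity for $[-,-]$.
\end{lem}

\begin{proof}
Eq.~\eqref{eq:cyc} is the cyclic sum of Eq.~\eqref{eq:A1}. It gives
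\[
\cyc\,[[x,y],z]=\cyc\,[x,y]\circ z-\cyc z\circ[x,y]=2\cyc\,[x,y]\circ z.\qedhere
\]
\end{proof}

\subsection{The product induced by a cocycle}

\begin{thm}\label{thm:cocycle}
Let $(\g,[-,-])$ be a finite-dimensional Lie algebra with a nondegenerate commutative 2-cocycle $\B$. The equation
\begin{equation}\label{eq:inv}
\B(x\circ y,z)=\B(y,[x,z]),\quad\forall x,y,z\in\g,
\end{equation}
determines a unique bilinear operation $\circ$, and $(\g,\circ)$ is an anti-pre-Lie algebra compatible with $[-,-]$.
\end{thm}

\begin{proof}
By nondegeneracy, Eq.~\eqref{eq:inv} determines $\circ$: the map $y\mapsto x\circ y$ is the adjoint of $\operatorname{ad}(x)$. The cocycle identity and the Jacobi identity give, respectively,
\begin{gather*}
\B(x\circ y-y\circ x,z)=\B(y,[x,z])-\B(x,[y,z])=\B([x,y],z),\\
\B\big(x\circ(y\circ z)-y\circ(x\circ z),w\big)=\B\big(z,[y,[x,w]]-[x,[y,w]]\big)=\B([y,x]\circ z,w).
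\end{gather*}
So the commutator of $\circ$ is the given Lie bracket, and Eq.~\eqref{eq:A1} holds. Lemma~\ref{lem:cyc} now gives Eq.~\eqref{eq:A2}.
\end{proof}

\begin{rmk}\label{rmk:credit}
Finite dimension is used only for the existence of $\circ$. The conclusion holds in any dimension whenever an operation satisfying Eq.~\eqref{eq:inv} exists.

The first displayed line of the proof is a form of the relation between commutative 2-cocycles and antiderivations in \cite[Section 1]{DZ}. The second is the familiar fact that a nondegenerate form carries the coadjoint representation to $\g$, which is stated for arbitrary nondegenerate forms by Liu, Bai and Guo (\cite[Section 2.1]{LBG}). Lemma~\ref{lem:cyc} is a condensed form of \cite[Proposition 2.2]{LB}; see also \cite[Section 2.1]{LH}.
\end{rmk}

\section{Novikov algebras and a pencil of representations}

We attach a quadratic polynomial to an arbitrary bilinear operation and read (II) from its zeros. We then apply the same construction to bilinear forms and to tensor products.

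\subsection{The correspondence with admissible Novikov algebras}

For a bilinear operation $\star$ on $A$, write $\{x,y\}=x\star y-y\star x$.

\begin{defi}(\cite{BN,GD,LB})
The pair $(A,\star)$ is a \textbf{pre-Lie algebra} when
\begin{equation}\label{eq:preLie}
x\star(y\star z)-y\star(x\star z)=\{x,y\}\star z,\quad\forall x,y,z\in A,
\end{equation}
and a \textbf{Novikov algebra} when in addition
\begin{equation}\label{eq:Nov}
(z\star y)\star x=(z\star x)\star y,\quad\forall x,y,z\in A.
\end{equation}
A pair $(A,\circ)$ is an \textbf{admissible Novikov algebra} when it satisfies Eq.~\eqref{eq:A1} and
\begin{equation}\label{eq:adm}
(z\circ y)\circ x-(z\circ x)\circ y=2z\circ[y,x],\quad\forall x,y,z\in A.
\end{equation}
\end{defi}

From now on $\star$ and $\circ$ are related by the equivalent formulas
\begin{equation}\label{eq:change}
x\circ y=x\star y+2y\star x,\qquad -3\,x\star y=x\circ y-2y\circ x.
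\end{equation}
Either operation may be chosen freely, and $\{x,y\}=[y,x]$. In the terminology of \cite{Dz}, $\circ$ is the $2$-algebra of $\star$, and $-3\star$ is the $(-2)$-algebra of $\circ$. For $t\in\F$ set
\[
\rho_t(x)y=x\star y+t\,y\star x,\qquad
C_t(x,y)=\rho_t(x)\rho_t(y)-\rho_t(y)\rho_t(x)-\rho_t(\{x,y\}).
\]
Since $\rho_t$ is affine in $t$, the map $C_t$ is a polynomial in $t$ of degree at most two. Denote its coefficient of $t^2$ by $C_\infty$.

Table 1 lists five values. The last column is the definition of $C_t$ with the middle column inserted and, in the rows involving $\circ$, with $\{x,y\}$ written as $[y,x]$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|}
\multicolumn{3}{c}{\textbf{Table 1. Five identities as values of one polynomial}}\\
\hline
$t$&$\rho_t(x)y$&\multicolumn{1}{c|}{$C_t(x,y)z$}\\
\hline
$0$&$x\star y$&$x\star(y\star z)-y\star(x\star z)-\{x,y\}\star z$\\
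\hline
$-1$&$\{x,y\}$&$\{x,\{y,z\}\}-\{y,\{x,z\}\}-\{\{x,y\},z\}$\\
\hline
$2$&$x\circ y$&$x\circ(y\circ z)-y\circ(x\circ z)-[y,x]\circ z$\\
\hline
$\frac12$&$\frac12\,y\circ x$&$\frac14\big((z\circ y)\circ x-(z\circ x)\circ y-2z\circ[y,x]\big)$\\
\hline
$\infty$&$y\star x$ (coefficient of $t$)&$(z\star y)\star x-(z\star x)\star y$\\
\hline
\end{tabular}
\end{center}
\medskip

Thus the vanishing of $C_0$, $C_2$, $C_{1/2}$ and $C_\infty$ is Eq.~\eqref{eq:preLie}, \eqref{eq:A1}, \eqref{eq:adm} and \eqref{eq:Nov}, respectively. The vanishing of $C_{-1}$ is the Jacobi identity for $\{-,-\}$, equivalently for $[-,-]$. By Lemma~\ref{lem:cyc},
\begin{equation}\label{eq:zeros}
(A,\circ)\text{ is anti-pre-Lie}\iff C_2=C_{-1}=0.
\end{equation}

\begin{thm}\label{thm:Novikov}
For operations related by Eq.~\eqref{eq:change}, the following are equivalent.
\begin{enumerate}
\item $(A,\star)$ is a Novikov algebra.
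\item $(A,\circ)$ is an admissible Novikov algebra.
\item $(A,\star)$ is a pre-Lie algebra and $(A,\circ)$ is an anti-pre-Lie algebra.
\item The polynomial $C_t$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (4) implies the others by Table 1 and Eq.~\eqref{eq:zeros}. For the converses it suffices to find three zeros of $C_t$.

$(1)\Longrightarrow(4)$. We have $C_0=C_\infty=0$, and
\[
C_{-1}(x,y)z=\cyc\big(x\star\{y,z\}-\{y,z\}\star x\big)=\cyc C_0(x,y)z=0.
\]
So $C_t$ has degree at most one and vanishes at $0$ and $-1$.

$(2)\Longrightarrow(4)$. We have $C_2=C_{1/2}=0$. The cyclic sum of Eq.~\eqref{eq:adm} is
\[
\cyc\,[x,y]\circ z=2\cyc z\circ[x,y].
\]
With Eq.~\eqref{eq:cyc} this gives $3\cyc[x,y]\circ z=0$. Hence $(A,\circ)$ is anti-pre-Lie, and $C_t$ vanishes at the distinct points $2$, $\frac12$ and $-1$.

$(3)\Longrightarrow(4)$. By Eq.~\eqref{eq:zeros}, $C_t$ vanishes at the distinct points $0$, $2$ and $-1$.
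\end{proof}

The three propositions of \cite{LB} which make up (II) are the following special cases.

\begin{cor}\label{cor:LB}
\begin{enumerate}
\item[(a)] Eqs.~\eqref{eq:A1} and \eqref{eq:adm} imply Eq.~\eqref{eq:A2}.
\item[(b)] The $2$-algebra of a pre-Lie algebra is anti-pre-Lie exactly when the original algebra is Novikov, and it is then admissible Novikov.
\item[(c)] The $(-2)$-algebra of an anti-pre-Lie algebra is pre-Lie exactly when the original algebra is admissible Novikov, and it is then Novikov.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:Novikov}. For (c), note that Eqs.~\eqref{eq:preLie} and \eqref{eq:Nov} are unchanged when $\star$ is multiplied by $-3$.
\end{proof}

\begin{rmk}
For a pre-Lie algebra, the zeros $0$ and $-1$ force $C_t=t(t+1)C_\infty$. At $t=2$ this accounts for the coefficient $6$ which emerges from the calculation in \cite[Proposition 3.5]{LB}. It also shows that, for any one $p\ne0,-1$, a pre-Lie algebra is Novikov if and only if $\rho_p$ is a representation (compare \cite{LH}).
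\end{rmk}

\subsection{Invariant forms and the reflection $t\mapsto1-t$}

The value $2$ appears in both (I) and (II) because taking adjoints exchanges $t=-1$ and $t=2$. The next statement makes this precise and contains \cite[Proposition 3.11]{LB}.

\begin{pro}\label{pro:reflection}
Let $\B$ be a symmetric bilinear form on $A$. If
\begin{equation}\label{eq:reflection}
\B(\rho_t(x)y,z)+\B(y,\rho_{1-t}(x)z)=0,\quad\forall x,y,z\in A,
\end{equation}
holds for one $t\ne\frac12$, then it holds for all $t$. In particular, Eq.~\eqref{eq:inv} is equivalent to
\[
\B(x\star y,z)=-\B(y,x\star z+z\star x),\quad\forall x,y,z\in A.
\]
\end{pro}

\begin{proof}
The left side of Eq.~\eqref{eq:reflection} is affine in $t$, and exchanging $y$ and $z$ replaces $t$ by $1-t$. One zero other than $\frac12$ therefore yields two. The last assertion compares $t=2$ with $t=0$.
\end{proof}

\begin{ex}
On $A=\F[s,s^{-1}]$ take the Novikov product $x\star y=xy'$ (\cite{GD}). Then $\rho_t(x)y=xy'+tx'y$ is the action of vector fields on densities of weight $t$. For the form $\B(x,y)=\operatorname{Res}(xy)$, Eq.~\eqref{eq:reflection} is integration by parts, and it expresses the classical duality between the weights $t$ and $1-t$ (\cite{Fu}).
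\end{ex}

\subsection{Tensor products of anti-pre-Lie Poisson algebras}

We write a commutative associative product by juxtaposition and put $M(x)y=xy$.

\begin{defi}(\cite{LB})
An \textbf{anti-pre-Lie Poisson algebra} is a commutative associative algebra $A$ with an anti-pre-Lie operation $\circ$ such that, for all $x,y,z\in A$,
\begin{gather}
2[x,y]z=y(x\circ z)-x(y\circ z),\label{eq:P1}\\
2x\circ(yz)=(zx)\circ y+z(x\circ y).\label{eq:P2}
\end{gather}
\end{defi}

\begin{lem}\label{lem:M}
In such an algebra, for $t\in\{2,-1\}$ and all $x,y\in A$,
\begin{gather}
M(x)\rho_t(y)-M(y)\rho_t(x)=t\,M(\{x,y\}),\label{eq:a}\\
\rho_t(x)M(y)-\rho_t(y)M(x)=(1-t)M(\{x,y\}),\label{eq:b}\\
\rho_t(xy)=t\,\rho_t(x)M(y)+(1-t)M(y)\rho_t(x).\label{eq:c}
\end{gather}
\end{lem}

\begin{proof}
Let $t=2$. Then Eq.~\eqref{eq:a} is Eq.~\eqref{eq:P1}, and Eq.~\eqref{eq:c} is Eq.~\eqref{eq:P2} with $y$ and $z$ exchanged. Antisymmetrizing Eq.~\eqref{eq:c} in $x,y$ and using Eq.~\eqref{eq:a} gives Eq.~\eqref{eq:b}, that is,
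\begin{equation}\label{eq:b2}
x\circ(yz)-y\circ(xz)=z[x,y].
\end{equation}

Let $t=-1$. The cyclic sum of Eq.~\eqref{eq:P1} is $3\cyc x[y,z]=0$, which gives Eq.~\eqref{eq:a}. Antisymmetrizing Eq.~\eqref{eq:P2} in $x,y$ and using Eq.~\eqref{eq:b2} gives $(zx)\circ y-(zy)\circ x=z[x,y]$. Adding Eq.~\eqref{eq:b2} to this, we obtain
\[
[zx,y]+[x,zy]=2z[x,y].
\]
Up to renaming the variables, this is both Eq.~\eqref{eq:b} and Eq.~\eqref{eq:c}.
\end{proof}

\begin{thm}\label{thm:tensor}
If $A_1$ and $A_2$ are anti-pre-Lie Poisson algebras, then so is $A_1\otimes A_2$ with the operations
\[
(x\otimes u)(y\otimes v)=xy\otimes uv,\qquad
(x\otimes u)\circ(y\otimes v)=(x\circ y)\otimes uv+xy\otimes(u\circ v).
\]
\end{thm}

\begin{proof}
The first operation is commutative and associative. Eqs.~\eqref{eq:P1} and \eqref{eq:P2} are linear in $\circ$, so they can be checked for the two summands of $\circ$ separately. For the first summand and arguments $x\otimes u$, $y\otimes v$, $z\otimes w$, each becomes the same equation in $A_1$ tensored with $uvw$. The second summand is symmetric.

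By Eq.~\eqref{eq:zeros}, it remains to show that $C_t=0$ on $A_1\otimes A_2$ for $t\in\{2,-1\}$. Fix such a $t$ and write $\rho=\rho_t$. We have
\begin{gather*}
\rho(x\otimes u)=\rho(x)\otimes M(u)+M(x)\otimes\rho(u),\\
\{x\otimes u,y\otimes v\}=\{x,y\}\otimes uv+xy\otimes\{u,v\}.
\end{gather*}
Put $m=\frac12M(\{x,y\})$. By Eqs.~\eqref{eq:a} and \eqref{eq:b} there are operators $a,b$ on $A_1$ with
\begin{align*}
\rho(x)M(y)&=a+(1-t)m,& M(x)\rho(y)&=b+tm,\\
\rho(y)M(x)&=a-(1-t)m,& M(y)\rho(x)&=b-tm,
\end{align*}
and Eq.~\eqref{eq:c} becomes $\rho(xy)=ta+(1-t)b$. Define $a',b',m'$ in the same way from $u,v$.

In the commutator of $\rho(x\otimes u)$ and $\rho(y\otimes v)$, the terms with one $\rho$ in each tensor factor are
\[
(a+(1-t)m)\otimes(b'+tm')+(b+tm)\otimes(a'+(1-t)m'),
\]
minus the same expression with $m,m'$ replaced by $-m,-m'$. Their total is
\begin{multline*}
2(ta+(1-t)b)\otimes m'+2m\otimes(ta'+(1-t)b')\\
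=\rho(xy)\otimes M(\{u,v\})+M(\{x,y\})\otimes\rho(uv).
\end{multline*}
These are two of the four terms of $\rho(\{x\otimes u,y\otimes v\})$, and they cancel in $C_t$. What remains is
\[
C_t(x\otimes u,y\otimes v)=C_t(x,y)\otimes M(uv)+M(xy)\otimes C_t(u,v)=0.\qedhere
\]
\end{proof}

\begin{rmk}
The tensor product formula goes back to Xu's work on Novikov-Poisson algebras (\cite{Xu}). The case $t=-1$ above is the tensor product theorem for transposed Poisson algebras (\cite{BBGW}), and the identities in Lemma~\ref{lem:M} are reformulations of ones in \cite{BBGW,LB}. The parameter $t$ lets one calculation establish both anti-pre-Lie axioms.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BBGW} C. Bai, R. Bai, L. Guo and Y. Wu, Transposed Poisson algebras, Novikov-Poisson algebras and 3-Lie algebras, arXiv:2005.01110.

\bibitem{BDLW} C. Bai, V. Dotsenko, G. Liu and H. Wang, The operad of anti-pre-Lie algebras and its Lie elements, arXiv:2610.15858.

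\bibitem{BN} A.A. Balinskii and S.P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, \textit{Soviet Math. Dokl.} 32 (1985) 228--231.

\bibitem{BDV} D. Burde, K. Dekimpe and K. Vercammen, Novikov algebras and Novikov structures on Lie algebras, arXiv:0705.1316.

\bibitem{Chu} B.Y. Chu, Symplectic homogeneous spaces, \textit{Trans. Amer. Math. Soc.} 197 (1974) 145--159.

\bibitem{Dz} A. Dzhumadil'daev, Algebras with skew-symmetric identity of degree 3, \textit{J. Math. Sci.} 161 (2009) 11--30.

\bibitem{DZ} A. Dzhumadil'daev and P. Zusmanovich, Commutative 2-cocycles on Lie algebras, \textit{J. Algebra} 324 (2010) 732--748.

\bibitem{Fu} D.B. Fuks, \textit{Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, New York, 1986.

\bibitem{GD} I.M. Gel'fand and I.Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, \textit{Funct. Anal. Appl.} 13 (1979) 248--262.

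\bibitem{LB} G. Liu and C. Bai, Anti-pre-Lie algebras, Novikov algebras and commutative 2-cocycles on Lie algebras, arXiv:2207.06200.

\bibitem{LBG} G. Liu, C. Bai and L. Guo, A unified approach to Manin triples of Lie algebras and the corresponding bialgebra structures, arXiv:2611.11168.

\bibitem{LH} C. Lu and Y. Hong, On $q$-pre-Lie algebras, arXiv:2607.08389.

\bibitem{Xu} X. Xu, Novikov-Poisson algebras, \textit{J. Algebra} 190 (1997) 253--279.

\end{thebibliography}
\end{document}
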